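\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On the sharp lower bound in Steklov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\delta<1$, let $S_\delta$ consist of the probability measures on the
unit circle whose density is at least $\delta/(2\pi)$. Let $M_{n,\delta}$ be
the supremum over $S_\delta$ of the uniform norm of the $n$-th orthonormal
polynomial. Aptekarev, Denisov, and Tulyakov proved that $M_{n,\delta}$ has
order $\sqrt n$. We give a short elementary proof with explicit constants:
\[
\frac{1-\delta}{12}\sqrt{\frac{n+1}\delta}\le M_{n,\delta}\le\sqrt{\frac{n+1}\delta}\,.
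\]
The moments of the measure are obtained by placing masses at the roots of
$z^{n+1}=-1$ and subtracting one mass at $z=1$. A normal families argument
then gives the second theorem of the same authors: every rate $o(\sqrt n)$ is
reached along a subsequence for some absolutely continuous measure in
$S_\delta$.
\end{abstract}

\maketitle

\part*{Introduction.}

Let $\{P_n\}$ be the polynomials orthonormal on $[-1,1]$ with an integrable
weight $\rho$, and suppose that
\begin{equation}\label{segment}
\rho(x)\ge\delta>0,\qquad x\in[-1,1].
\end{equation}
Steklov \cite{St} conjectured in 1921 that $\{P_n(x)\}$ must then be bounded
for each $x\in(-1,1)$. The early work on this question is surveyed in
\cite{Su}. Rakhmanov found a counterexample in 1979 \cite{R1}, and two years
later he showed that $|P_n(x)|$ can exceed $n^{1/2-\e}$ along a subsequence
\cite{R2}.

Both examples come from the unit circle $\T$. Write $dm=d\theta/(2\pi)$. The
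Steklov class $S_\delta$ consists of the probability measures $\sigma$ on $\T$
with $\sigma\ge\delta m$. Equivalently, $\sigma'\ge\delta/(2\pi)$ at every
Lebesgue point. Let
\[
\phi_n(z,\sigma)=\lambda_nz^n+\ldots,\qquad\lambda_n>0,
\]
be the polynomials orthonormal in $L^2(\sigma)$, and put
\[
M_{n,\delta}=\sup_{\sigma\in S_\delta}\|\phi_n(z,\sigma)\|_{L^\infty(\T)}.
\]
The upper bound for this quantity is classical (see \cite{Ge}).

\begin{lemma}\label{upper}
If $\sigma\in S_\delta$, then $\lambda_n\le\delta^{-1/2}$ and
$\|\phi_n\|_{L^\infty(\T)}\le\sqrt{(n+1)/\delta}$.
\end{lemma}

\begin{proof}
The coefficients $c_0,\ldots,c_n$ of $\phi_n$ satisfy
$\delta\sum|c_j|^2=\delta\int|\phi_n|^2dm\le1$. This bounds $\lambda_n=c_n$
and, by Cauchy--Schwarz, $\sum|c_j|$.
\end{proof}

For small $\delta$, Rakhmanov \cite{R2} obtained
$M_{n,\delta}\ge C(\delta)\sqrt{n/\ln^3n}$. Aptekarev, Denisov, and Tulyakov
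\cite{ADT} removed both the logarithm and the restriction on $\delta$, proving
that $M_{n,\delta}>C(\delta)\sqrt n$ for all $\delta\in(0,1)$. They also showed
that the estimate $\|\phi_n\|_{L^\infty(\T)}=o(\sqrt n)$, which holds for each
fixed $\sigma\in S_\delta$, cannot be improved. Our aim is to give simple
proofs of these two results, in the following slightly stronger forms.

\begin{theorem}\label{one}
For every $\delta\in(0,1)$ and $n\ge1$, there is $\sigma\in S_\delta$ with
\begin{equation}\label{main}
\lambda_n|\phi_n(1,\sigma)|\ge\frac{1-\delta}{12\,\delta}\sqrt{n+1}\,.
\end{equation}
Consequently,
\begin{equation}\label{mainM}
M_{n,\delta}\ge\frac{1-\delta}{12}\sqrt{\frac{n+1}\delta}\,.
\end{equation}
\end{theorem}

We identify a weight $w$ with the measure $w\,dm$. The absolutely continuous
measures in $S_\delta$ then form the closed subset
\[
W_\delta=\Bigl\{w:\ w\ge\delta\ \text{a.e.},\ \int w\,dm=1\Bigr\}
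\]
of $L^1(m)$.

\begin{theorem}\label{two}
Suppose that $\delta\in(0,1)$, $\beta_n>0$, and $\beta_n\to0$. Then some
$w\in W_\delta$ satisfies
\begin{equation}\label{subseq}
|\phi_n(1,w)|>\beta_n\sqrt n\quad\text{for infinitely many }n.
\end{equation}
In fact, such weights form a dense $G_\delta$ subset of $W_\delta$.
\end{theorem}

{\bf Remark.} For $\delta\le1/2$, the bound \eqref{mainM} is within a factor
$24$ of the one in Lemma \ref{upper}. It therefore has the right order in $n$
and $\delta$ simultaneously.\medskip

Let us compare the methods. In \cite{ADT}, the polynomial $\phi_n$ is
prescribed first, through a Fej\'er--Riesz factorization, and the measure is
recovered from it and an auxiliary Carath\'eodory function. One has to keep the
zeros of $\phi_n$ in the disc, control the phase of the Fej\'er--Riesz factor,
and estimate $\int|\phi_n|^{-2}dm$ near the many points where $\phi_n$ almost
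vanishes. This settles the case of small $\delta$, and a localization argument
gives the rest. The results are surveyed in \cite{ADT2}. The method was later
applied to Rakhmanov's first example \cite{D1}, to Schur parameters \cite{DR},
and to bounded weights \cite{D2}; see \cite{BN} for a recent overview. We know
of no earlier proof of the sharp bound by a different method.

Here we prescribe the moments instead. We put masses at the $n+1$ roots of
$z^{n+1}=-1$ and a \emph{negative} mass at $z=1$, as large as the positivity of
the moment matrix allows. Then $\lambda_n\phi_n(1)$ can be computed exactly,
for all $\delta$ at once. The only integral to be estimated is
$\int_0^1(\sin\pi x)^{-2/3}dx$.

Several ingredients have earlier sources. Masses at equally spaced points were
used by Rakhmanov in \cite{R1}, and his second paper \cite{R2} also rests on a
point mass perturbation (see the accounts in \cite{ADT,D1}). The computation in
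Lemma \ref{subtraction} is a version, for a negative mass, of the rank one
formula attributed to Geronimus \cite{Ge}. The shape of our masses was
suggested by the polynomial of \cite{ADT}, which combines a peak of height
$\sqrt n$ with a fractional power of $1-z$. As in \cite{ADT}, Theorem \ref{two}
is deduced from a lemma on small perturbations of a given weight. We prove that
lemma by analytic continuation in place of localization. Analytic families of
weights were used for upper bounds in Steklov's problem in \cite{AAD}.\medskip

Theorem \ref{one} is proved in the first part and Theorem \ref{two} in the
second. The third part records two consequences. The Appendix recalls the proof
of the classical fact about moments that we need.\medskip

We denote by $\Pn$ the space of polynomials of degree at most $n$, and write
\[
\langle p,q\rangle_\sigma=\int p\,\overline q\,d\sigma,\qquad
D(z)=D_n(z)=1+z+\ldots+z^n.
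\]
Thus $\langle p,D\rangle_m=p(1)$ for $p\in\Pn$. The norms $\|\cdot\|_p$ are
taken with respect to $m$.

\part{Fixed degree: the proof of Theorem \ref{one}}

\section{Reduction to three finite sums: Subtraction Lemma.}

We use the solvability of the truncated trigonometric moment problem in the
following form (see \cite{GS} or the Appendix).

\begin{lemma}[Carath\'eodory--Toeplitz]\label{CT}
Let $\eta$ be a finite real signed measure on $\T$ such that
$\int|p|^2d\eta\ge0$ for all $p\in\Pn$. Then there is a finite measure
$\mu\ge0$ on $\T$ with $\langle p,q\rangle_\mu=\langle p,q\rangle_\eta$ for all
$p,q\in\Pn$.
\end{lemma}

Fix $n\ge1$ and set
\[
N=n+1,\qquad Z=\{\zeta:\zeta^N=-1\},\qquad
\E f=\frac1N\sum_{\zeta\in Z}f(\zeta).
\]
Since $\E z^k=0$ for $0<|k|\le n$, we have, for $p,q\in\Pn$,
\begin{equation}\label{quad}
\E(p\overline q)=\langle p,q\rangle_m,\qquad
\E(p\overline D)=p(1),\qquad \E|D|^2=N.
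\end{equation}
At the points $\zeta\in Z$,
\begin{equation}\label{DonZ}
D(\zeta)=\frac2{1-\zeta},\qquad \Re D(\zeta)=1,\qquad
\zeta^{-n}D(\zeta)=\overline{D(\zeta)}.
\end{equation}

\begin{lemma}[Subtraction Lemma]\label{subtraction}
Let $a$ be a positive function on $Z$, and let $B=\E(|D|^2/a)$. There is a
nonzero finite measure $\mu\ge0$ on $\T$ such that
\begin{equation}\label{mu}
\langle p,q\rangle_\mu=\E(ap\overline q)-\frac{p(1)\overline{q(1)}}B,
\qquad p,q\in\Pn.
\end{equation}
For every such $\mu$ and every $\delta>0$, the measure $\sigma=\delta m+\mu$
satisfies
\begin{equation}\label{three}
\lambda_n|\phi_n(1,\sigma)|\ge
\frac1{\delta\,(\delta+\E a)}\cdot\frac{\E(|D|^2/a)}{\E(|D|^2/a^2)}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{quad} and Cauchy--Schwarz,
\[
|p(1)|^2=|\E(p\overline D)|^2\le B\,\E(a|p|^2),\qquad p\in\Pn.
\]
So Lemma \ref{CT} applies to the signed measure with mass $a(\zeta)/N$ at each
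$\zeta\in Z$ and mass $-1/B$ at $1$. This gives \eqref{mu}. Taking $p=q=1-z$
shows that $\mu\ne0$.

Let $Q\in\Pn$ interpolate $D/(\delta+a)$ at the $N$ points of $Z$. By
\eqref{quad}, $Q(1)=\E\bigl(|D|^2/(\delta+a)\bigr)$, which is real. For every
$p\in\Pn$, formulas \eqref{quad} and \eqref{mu} give
\begin{equation}\label{reproduce}
\langle p,Q\rangle_\sigma
=\E\bigl((\delta+a)p\overline Q\bigr)-\frac{p(1)Q(1)}B
=\e\,p(1),\qquad \e=1-\frac{Q(1)}B.
\end{equation}
Since $1/a-1/(\delta+a)=\delta/(a(\delta+a))$, we have
\begin{equation}\label{eps}
0<\e=\frac\delta B\,\E\frac{|D|^2}{a(\delta+a)}
\le\delta\,\frac{\E(|D|^2/a^2)}{\E(|D|^2/a)}\,.
\end{equation}

Let $c$ be the coefficient of $z^n$ in $Q$. By \eqref{quad} and \eqref{DonZ},
$c=\E(Qz^{-n})=\E\bigl(\overline D/(\delta+a)\bigr)$. Using $\Re D=1$ and the
convexity of $1/x$, we get
\begin{equation}\label{lead}
|c|\ge\Re c=\E\frac1{\delta+a}\ge\frac1{\delta+\E a}\,.
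\end{equation}
The polynomial $Q-(c/\lambda_n)\phi_n$ has degree less than $n$, so
$\langle\phi_n,Q\rangle_\sigma=\overline c/\lambda_n$. Hence \eqref{reproduce}
with $p=\phi_n$ reads
\[
\lambda_n\phi_n(1,\sigma)=\overline c/\e .
\]
Now \eqref{three} follows from \eqref{eps} and \eqref{lead}.
\end{proof}

\section{The choice of masses.}

We want $\E a$ and $\E(|D|^2/a^2)$ to stay bounded while $\E(|D|^2/a)$ is
large. The function $|D|^{2/3}$ meets the first two requirements. Cutting it
off at height $\sqrt N$ secures the third.

\begin{lemma}\label{masses}
The function $b=\min\bigl(|D|^{2/3},\sqrt N\bigr)$ is positive on $Z$, and
\[
\E b\le3,\qquad \E(|D|^2/b^2)\le4,\qquad \E(|D|^2/b)\ge\sqrt N.
\]
\end{lemma}

\begin{proof}
The points of $Z$ are $e^{2\pi ix_k}$, where $x_k=(k-\frac12)/N$ and
$1\le k\le N$. By \eqref{DonZ}, $|D(e^{2\pi ix_k})|=1/\sin\pi x_k>0$. The
function $(\sin\pi x)^{-2/3}$ is convex on $(0,1)$, so its value at $x_k$ is at
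most its mean over the interval of length $1/N$ centered at $x_k$. Therefore
\[
\E|D|^{2/3}\le\int_0^1(\sin\pi x)^{-2/3}dx\le2\int_0^{1/2}(2x)^{-2/3}dx=3.
\]
Recall that $\E|D|^2=N$. The three estimates follow by averaging the
inequalities
\[
b\le|D|^{2/3},\qquad
\frac{|D|^2}{b^2}\le|D|^{2/3}+\frac{|D|^2}N,\qquad
\frac{|D|^2}b\ge\frac{|D|^2}{\sqrt N}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\nu$ be a measure given by the Subtraction Lemma for $a=b$. Taking $p=q=1$
in \eqref{mu}, we see that $0<\nu(\T)\le\E b\le3$. Put
\[
t=\frac{1-\delta}{\nu(\T)}\ge\frac{1-\delta}3,\qquad \sigma=\delta m+t\nu.
\]
Then $\sigma\in S_\delta$, and $\mu=t\nu$ satisfies \eqref{mu} with $a=tb$. By
\eqref{three} and Lemma \ref{masses},
\[
\lambda_n|\phi_n(1,\sigma)|\ge\frac{t}{\delta+3t}\cdot\frac{\sqrt N}{4\delta}
\ge\frac{1-\delta}3\cdot\frac{\sqrt N}{4\delta},
\]
because $t/(\delta+3t)$ increases with $t$. This is \eqref{main}. Since
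$\lambda_n\le\delta^{-1/2}$ by Lemma \ref{upper}, \eqref{mainM} follows.
\end{proof}

\part{Analytic continuation in the weight: the proof of Theorem \ref{two}}

\section{Small perturbations of a given weight.}\label{perturbations}

We join a given weight to the one from Theorem \ref{one} by a straight line.
Along this line, $\lambda_n\phi_n(1)/\sqrt{n+1}$ extends to an analytic
function with a bound independent of $n$. It is not small at the far end, so it
cannot be uniformly small near the starting point.

\begin{lemma}\label{perturb}
Let $\delta\in(0,1)$ and let $U$ be a nonempty open subset of $W_\delta$. There
is $c>0$ such that, for infinitely many $n$, some $v_n\in U$ satisfies
$|\phi_n(1,v_n)|\ge c\sqrt n$.
\end{lemma}

\begin{proof}
Give $\Pn$ the inner product of $L^2(m)$. For a complex function $u\in L^1(m)$,
define the Toeplitz operator $T_n(u)$ on $\Pn$ by
$\langle T_n(u)p,q\rangle_m=\int p\overline q\,u\,dm$. If $\Re u\ge\delta/2$,
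then $\Re\langle T_n(u)p,p\rangle_m\ge(\delta/2)\|p\|_2^2$. In that case
$T_n(u)$ is invertible and $\|T_n(u)^{-1}\|\le2/\delta$, so
\begin{equation}\label{G}
G_n(u)=\frac{\langle T_n(u)^{-1}z^n,D_n\rangle_m}{\sqrt{n+1}}
\qquad\text{satisfies}\qquad |G_n(u)|\le\frac2\delta.
\end{equation}
For $u\in W_\delta$, orthonormality says that $T_n(u)\phi_n=z^n/\lambda_n$.
Hence
\begin{equation}\label{Gphi}
G_n(u)=\frac{\lambda_n\phi_n(1,u)}{\sqrt{n+1}},\qquad u\in W_\delta.
\end{equation}

The Fej\'er means of the measure $\sigma$ from Theorem \ref{one} lie in
$W_\delta$, and their moments converge to those of $\sigma$. The coefficients
of $\phi_n$ depend continuously on finitely many moments. So, for each $n\ge1$,
one of these means $w_n\in W_\delta$ has
\[
|G_n(w_n)|\ge\frac{1-\delta}{13\,\delta}.
\]
Fej\'er means also show that bounded weights are dense in $W_\delta$. Fix a
bounded $w\in U$ and set
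\[
u_{n,\tau}=(1-\tau)w+\tau w_n,\qquad
\tau\in\Omega=\Bigl\{\tau\in\mathbb C:\ 0<\Re\tau<1+\frac\delta{2\|w\|_\infty}\Bigr\}.
\]
If $\Re\tau\le1$, then $\Re u_{n,\tau}\ge\delta$. In the rest of $\Omega$, we
have $\Re u_{n,\tau}\ge\delta-(\Re\tau-1)\|w\|_\infty\ge\delta/2$. The operator
$T_n(u_{n,\tau})$ is affine in $\tau$. By \eqref{G}, the functions
$f_n(\tau)=G_n(u_{n,\tau})$ are therefore analytic in $\Omega$ and bounded by
$2/\delta$.

By Montel's theorem, a subsequence of $\{f_n\}$ converges to a function $f$
analytic in $\Omega$. Since $1\in\Omega$ and $f_n(1)=G_n(w_n)$, we have
$f(1)\ne0$. Thus the zeros of $f$ in $\Omega$ are isolated. For real
$\tau\in(0,1)$, we have $u_{n,\tau}\in W_\delta$ and
$\|u_{n,\tau}-w\|_1\le2\tau$. We can therefore fix a small $\tau>0$ such that
$f(\tau)\neq0$ and $v_n=u_{n,\tau}\in U$ for all $n$. By \eqref{Gphi} and Lemma
\ref{upper},
\[
|\phi_n(1,v_n)|\ge\sqrt{\delta(n+1)}\,|f_n(\tau)|
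\ge\tfrac12\sqrt\delta\,|f(\tau)|\sqrt n
\]
for all large $n$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The map $w\mapsto\phi_n(1,w)$ is continuous on the complete metric space
$W_\delta$. Hence the sets
\[
V_k=\bigcup_{n\ge k}\bigl\{w\in W_\delta:\ |\phi_n(1,w)|>\beta_n\sqrt n\bigr\},
\qquad k\ge1,
\]
are open. Since $\beta_n\to0$, Lemma \ref{perturb} shows that each $V_k$ meets
every nonempty open set. By Baire's theorem, $\bigcap_kV_k$ is dense in
$W_\delta$. This intersection is exactly the set of weights that satisfy
\eqref{subseq}.
\end{proof}

\part{Applications}

\section{The segment and the polynomial entropy.}

The two applications given in \cite{ADT} follow from our construction as well.
The first answers Steklov's original question. We pass to the segment in the
usual way, as is done there.

\begin{theorem}
Suppose that $\delta>0$, $\beta_n>0$, and $\beta_n\to0$. Then there is an
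integrable weight $\rho$ satisfying \eqref{segment} such that
$|P_n(0)|\ge\beta_n\sqrt n$ for infinitely many $n$.
\end{theorem}

\begin{proof}
We may multiply $\rho$ and $\{\beta_n\}$ by constants. So it is enough to take
$\delta=1/2$ and to prove the estimate up to a constant factor.

Since $b(\overline\zeta)=b(\zeta)$, the measure constructed for Theorem
\ref{one} has real moments up to order $n$. Averaging it with its reflection in
the real axis does not change these moments. The arguments of Section
\ref{perturbations} can therefore be run with symmetric weights only, and with
even $n$ only. They give $w\in W_\delta$ with $w(\overline z)=w(z)$ and
$|\phi_n(1,w)|>\beta_n\sqrt n$ for infinitely many even $n$.

Put $h(z)=w(-z^2)$, so that $\phi_{2n}(z,h)=(-1)^n\phi_n(-z^2,w)$. Define
$\rho(\cos\theta)=h(e^{i\theta})/\sin\theta$ for $0<\theta<\pi$. This weight is
integrable and is at least $\delta$. By Szeg\H o's formula
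\cite[Theorem 11.5]{Sz},
\[
P_n\Bigl(\frac{z+z^{-1}}2\Bigr)=
\frac{z^{-n}\phi_{2n}(z,h)+z^n\phi_{2n}(z^{-1},h)}{\sqrt{2\pi(1+\alpha_n)}},
\qquad \alpha_n=\frac{\phi_{2n}(0,h)}{\lambda_{2n}}\in(-1,1).
\]
For $z=i$ and even $n$, this gives $|P_n(0)|\ge|\phi_n(1,w)|/\sqrt\pi$.
\end{proof}

{\bf Remark.} For fixed $\delta\in(0,1)$ and $n\to\infty$, the supremum over
$S_\delta$ of the entropy $\int|\phi_n|^2\ln^+|\phi_n|\,d\sigma$ has order
$\ln n$. Indeed, let $M=\|\phi_n\|_\infty$. By Bernstein's inequality,
$|\phi_n|\ge M/2$ on an arc of length $1/n$. Hence the entropy lies between
$\delta M^2(8\pi n)^{-1}\ln^+(M/2)$ and $\ln^+M$. It remains to apply Theorem
\ref{one} and Lemma \ref{upper}.

\part*{Some remaining questions}

\begin{enumerate}
\item As $\delta\to1$, the coefficient of $\sqrt n$ in \eqref{mainM} has order
$1-\delta$. In the upper bound
$M_{n,\delta}\le\delta^{-1/2}\bigl(1+\sqrt{n(1-\delta)/\delta}\,\bigr)$ of
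\cite{ADT}, it has order $\sqrt{1-\delta}$. We have not determined the true
order.

\item Beyond its two main theorems, \cite{ADT} describes the density of the
constructed measure and shows that it can be kept bounded in $L^p$ for any
given $p<\infty$. Our proof does not give this refinement. Can it be obtained
by prescribing moments in a similar way?
\end{enumerate}

\part*{Appendix.}

The following standard argument is included to keep the paper self-contained.

\begin{proof}[Proof of Lemma \ref{CT}]
Consider the functional $\ell(f)=\int f\,d\eta$ on real trigonometric
polynomials of degree at most $n$. By the Fej\'er--Riesz theorem, every such
$f\ge0$ equals $|p|^2$ on $\T$ for some $p\in\Pn$, so $\ell(f)\ge0$. Applying
this to $\|f\|_\infty\pm f$ gives $|\ell(f)|\le\ell(1)\|f\|_\infty$ for all
$f$. By the Hahn--Banach and Riesz representation theorems, $\ell$ is
represented by a real measure $\mu$ of total variation at most
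$\ell(1)=\mu(\T)$. Such a measure is nonnegative. It has the same moments as
$\eta$ of all orders $|k|\le n$, as required.
\end{proof}

\end{document}
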